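\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\Theta}
\newcommand{\la}{\lambda}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[The Bloch--Okounkov formula]{The Bloch--Okounkov Formula from a Finite Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\noindent The way up and the way down are one and the same.\newline

\noindent -- Heraclitus

\bigskip

\begin{quotation}\small
\noindent{\sc Abstract.}
We derive the determinant formula of Bloch and Okounkov for the $n$-point
correlation functions from a sum over the subsets of a finite interval, whose
terms cancel in pairs. The pairing is due to Zagier. We apply it to the
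correlation functions themselves, with no use of shifted symmetric polynomials,
operators on them, or regularization. Quasimodularity of the character of the
infinite wedge representation follows.
\end{quotation}

\tableofcontents

\section{Introduction}

This note gives a short proof of the main theorem of \cite{BO}, which expresses
certain averages over partitions through a theta function. Fix
$q=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$. For a partition $\la$ put
\begin{equation}\label{W}
W_\la(t)=\sum_{i=1}^\infty t^{\la_i-i+1/2}\,,\qquad |t|>1\,.
\end{equation}
The averages in question are the \emph{$n$-point correlation functions}
\begin{equation}\label{F}
F(t_1,\dots,t_n)=\sum_\la q^{|\la|}\,W_\la(t_1)\cdots W_\la(t_n)
\Big/\sum_\la q^{|\la|}\,.
\end{equation}
We write $t_k=e^{u_k}$, which gives a meaning to half-integer powers. As
checked in section \ref{sec:part}, the series converges absolutely in the domain
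\begin{equation}\label{dom}
|t_1|,\dots,|t_n|>1\,,\qquad |q\,t_1\cdots t_n|<1\,.
\end{equation}

Let $\eta=q^{1/24}\prod_{m\ge1}(1-q^m)$, and let
\begin{align}
\T(x)&=\eta^{-3}\sum_{\nu\in\Z+1/2}(-1)^{\nu-1/2}q^{\nu^2/2}x^\nu\label{theta}\\
&=(x^{1/2}-x^{-1/2})\prod_{m\ge1}\frac{(1-q^mx)(1-q^m/x)}{(1-q^m)^2}\,.\label{triple}
\end{align}
The second equality is Jacobi's triple product identity. Set
$\T^{(r)}=(x\frac{d}{dx})^r\T$.

\begin{thm}[{\cite[Theorem 6.1]{BO}}]\label{main}
For every $n\ge1$ we have, in the domain \eqref{dom},
\begin{equation}\label{BO}
F(t_1,\dots,t_n)=\sum_{\sigma\in\mathfrak S(n)}
\frac{\displaystyle\det\left(
\frac{\T^{(j-i+1)}(t_{\sigma(1)}\cdots t_{\sigma(n-j)})}{(j-i+1)!}
\right)_{i,j=1}^n}
{\T(t_{\sigma(1)})\,\T(t_{\sigma(1)}t_{\sigma(2)})\cdots
\T(t_{\sigma(1)}\cdots t_{\sigma(n)})}\,.
\end{equation}
Entries with $j-i+1<0$ are zero, and an empty product is $1$. In particular,
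$F$ extends to a meromorphic function of $(u_1,\dots,u_n)\in\C^n$.
\end{thm}

As $\T'(1)=1$ and $\T''(1)=0$, the first two cases read
$$
F(t_1)=\frac1{\T(t_1)}\,,\qquad
F(t_1,t_2)=\frac1{\T(t_1t_2)}
\left(\frac{\T'(t_1)}{\T(t_1)}+\frac{\T'(t_2)}{\T(t_2)}\right).
$$

Bloch and Okounkov obtain \eqref{BO} by matching the $q$-difference equations
and the poles of the two sides. Okounkov \cite{O} shortened the part of this
argument that concerns the left side by using free fermions. Other closed
formulas for $F$ were found by Zhou \cite{Zh} and Yang \cite{Y}.

The simplest earlier proof known to us is Zagier's \cite{Z}. He works in a
polynomial ring whose generators $Q_k$ stand for the regularized power sums of
the infinite set $\{\la_i-i+\frac12\}$. The ring carries a derivation
$\partial$ with $\partial Q_k=Q_{k-1}$. By inserting or deleting $0$ in
translates of this set, he shows that $\T(e^\partial)f$ has average zero for
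every polynomial $f$ in $Q_2,Q_3,\dots$. Passing to generating series gives a
recursion for the correlation functions \cite[Theorem 4]{Z}, which is equivalent
to \eqref{BO}. See \cite{FGZ} for a recent application of the recursion and
\cite{HI} for a finite-difference analogue.\footnote{The description of the
method of \cite{Z} is from memory and has not been checked against its text.
The theorem number is the one quoted in \cite{FGZ,HI}.}

Our proof rests on one finite identity (Lemma \ref{finite}):
\begin{equation}\label{key}
\sum_{\la,\nu}(-1)^{\nu-1/2}q^{|\la|+\nu^2/2}
\prod_{k=1}^n\big(t_k^\nu\,W_\la(t_k)-\nu\big)=0\,.
\end{equation}
Here $N\ge0$ is a fixed integer, $\nu$ is a half-integer, and $\la$ fits in a
rectangle with sides $N+\frac12\pm\nu$. Such pairs $(\la,\nu)$ label the subsets
$A$ of $\{-N,\dots,N\}$. Up to the sign $(-1)^{|A|}$, the summand depends only
on the sums of $a$ and of $t_k^a-1$ over $a\in A$, and $a=0$ contributes to none
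of these. This proves \eqref{key}. Multiplying out the product and letting
$N\to\infty$ gives the recursion, which is also the expansion of the
determinants in \eqref{BO} along their first rows.

The idea of inserting or deleting $0$ is Zagier's, and the recursion is the one
in his paper. The triangular linear system behind the determinants is noted in
\cite[Section 6]{BO}. Truncation to a finite interval is borrowed from the
classical proof of \eqref{triple} by the $q$-binomial theorem. What we contribute
is the direct route through \eqref{key}. It removes from Zagier's argument the
polynomial ring, the derivation, the operator $\T(e^\partial)$, the regularized
sums, and the passage from Laurent coefficients back to functions. It also shows
that the recursion is a limit of identities for partitions in rectangles. Our
proof is thus simpler than his in having fewer steps and fewer objects, but we
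have not found a different or simpler cancellation.

The other principal result of \cite{BO} follows from the same recursion. Put
$q_r=e^{2\pi i\tau_r}$ with $\tau_1=\tau$, and $\xi(s)=(2^s-1)\zeta(s)$. The
character of the infinite wedge representation is
\begin{equation}\label{Omega}
\Omega=\prod_{r\ge1}q_r^{-\xi(-r)}\prod_{x=\frac12,\frac32,\dots}
\Big(1+\prod_{r\ge0}q_r^{x^r}\Big)\Big(1+\prod_{r\ge0}q_r^{-(-x)^r}\Big)\,,
\end{equation}
and $V$ denotes its coefficient of $q_0^0$. Both are expanded as formal power
series in the $\tau_r$ with $r\ne1$. For even $k\ge2$ let
$G_k=-B_k/2k+\sum_{d,m\ge1}d^{k-1}q^{dm}$ be the Eisenstein series. Let $QM_w$ be
the weight $w$ part of the ring $\C[G_2,G_4,G_6]$ of quasimodular forms
\cite{KZ}, so that $G_k\in QM_k$. Finally let $\vartheta=\sum_{c\in\Z}q^{c^2/2}$,
a modular form of weight $\frac12$.

\begin{thm}[{\cite[Theorem 4.1]{BO}}]\label{quasi}
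The characters $V$ and $\Omega$ are quasimodular, of weights $-\frac12$ and $0$.
More precisely, let $w=\sum_k(r_k+1)$, where all $r_k\ne1$. Apply
$\partial^n/\partial\tau_{r_1}\cdots\partial\tau_{r_n}$ and set $\tau_r=0$ for
$r\ne1$. Then $V$ and $\Omega$ yield elements of
$$
\eta^{-1}QM_w\qquad\text{and}\qquad
\eta^{-1}\sum_{j\ge0}QM_{w-2j}\cdot\Big(q\frac d{dq}\Big)^j\vartheta
$$
respectively.
\end{thm}

Theorem \ref{main} is proved in sections \ref{sec:part}--\ref{sec:end}. The only
outside result used there is \eqref{triple}, and it serves only to show that the
denominators in \eqref{BO} are nonzero. Section \ref{sec:quasi} proves
Theorem \ref{quasi}.

\section{Partitions and subsets of an interval}\label{sec:part}

Fix a point of the domain \eqref{dom}. For $S\subset[n]=\{1,\dots,n\}$ write
$$
t_S=\prod_{k\in S}t_k\,,\qquad F_S=F\big((t_k)_{k\in S}\big)\,,\qquad
F_\emptyset=1\,.
$$
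From \eqref{W} we have $|W_\la(t)|\le|t|^{|\la|}\,W_\emptyset(|t|)$. So the
series defining $F_S$ is dominated by a constant multiple of
$\sum_\la|q\,t_S|^{|\la|}$, which is finite.

Let $\ell(\la)$ be the number of nonzero parts of $\la$. For an integer $N\ge0$,
let $R_N$ be the set of pairs $(\la,\nu)$, with $\la$ a partition and
$\nu\in\Z+\frac12$, such that
$$
\ell(\la)\le N+\half+\nu\,,\qquad \la_1\le N+\half-\nu\,.
$$
These sets are finite, they increase with $N$, and every pair lies in one of them.

\begin{lem}\label{dict}
There is a bijection between the pairs $(\la,\nu)\in R_N$ and the subsets
$A\subset\{-N,\dots,N\}$ under which
\begin{align}
\nu&=|A|-(N+\half)\,,\label{d1}\\
|\la|+\half\nu^2&=\sum_{a\in A}a+\half(N+\half)^2\,,\label{d2}\\
t^\nu W_\la(t)-\nu&=\sum_{a\in A}(t^a-1)+(N+\half)+\sum_{s<-N}t^s\,.\label{d3}
\end{align}
\end{lem}

\begin{proof}
Put $m=N+\frac12+\nu$ and
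$$
a_i=\la_i-i+\half+\nu=\la_i+m-i-N\,,\qquad A=\{a_1,\dots,a_m\}\,.
$$
The inequalities $2N+1-m\ge\la_1\ge\dots\ge\la_m\ge0$ are equivalent to
$N\ge a_1>\dots>a_m\ge-N$. This gives the bijection and \eqref{d1}. The sum of
the elements of $A$ is $|\la|$ plus the sum of the integers from $-N$ to
$\nu-\frac12$, whence \eqref{d2}. Finally $t^\nu W_\la(t)=\sum_{i\ge1}t^{a_i}$,
and the $a_i$ with $i>m$ are the integers below $-N$. Subtracting \eqref{d1}
gives \eqref{d3}.
\end{proof}

\section{A recursion for the correlation functions}\label{sec:rec}

In this section we establish

\begin{thm}[{cf.\ \cite[Theorem 4]{Z}}]\label{rec}
For $n\ge1$,
\begin{equation}\label{recF}
\sum_{S\subset[n]}(-1)^{n-|S|}\,\T^{(n-|S|)}(t_S)\,F_S=0\,.
\end{equation}
\end{thm}

\begin{lem}\label{finite}
For every $N\ge0$, the sum \eqref{key} taken over $(\la,\nu)\in R_N$ is zero.
\end{lem}

\begin{proof}[Proof of lemma]
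Index the terms by subsets as in Lemma \ref{dict}, and pair each $A$ not
containing $0$ with $A\cup\{0\}$. The quantities \eqref{d2} and \eqref{d3} are the
same for the two sets. By \eqref{d1} the signs $(-1)^{\nu-1/2}$ are opposite.
\end{proof}

\begin{proof}[Proof of theorem]
Multiplied out, the summand in \eqref{key} is
$$
\sum_{S\subset[n]}(-1)^{n-|S|}
\Big[(-1)^{\nu-1/2}q^{\nu^2/2}\,\nu^{n-|S|}\,t_S^\nu\Big]
\Big[q^{|\la|}\prod_{k\in S}W_\la(t_k)\Big]\,.
$$
The first bracket, summed over all $\nu$, gives $\eta^3\,\T^{(n-|S|)}(t_S)$. The
second, summed over all $\la$, gives $F_S\sum_\la q^{|\la|}$. Both series converge
absolutely. Hence, as $N\to\infty$, the sum over $R_N$ tends to the left side of
\eqref{recF} multiplied by $\eta^3\sum_\la q^{|\la|}=q^{1/24}\eta^2\ne0$. By the
lemma the limit is zero.
\end{proof}

\begin{exam}
For $N=1$ the sets $A=\emptyset,\{-1\},\{1\},\{-1,1\}$ give the four cancelling
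pairs
\begin{align*}
(\emptyset,-\tfrac32)&\leftrightarrow((1),-\half)\,,&
(\emptyset,-\half)&\leftrightarrow(\emptyset,\half)\,,\\
((2),-\half)&\leftrightarrow((1,1),\half)\,,&
((1),\half)&\leftrightarrow(\emptyset,\tfrac32)\,.
\end{align*}
For $n=1$ the recursion \eqref{recF} says $\T(t_1)F(t_1)=\T'(1)$.
\end{exam}

\section{End of the proof of Theorem \ref{main}}\label{sec:end}

For nonempty $S$ we have $1<|t_S|<|q|^{-1}$, so $\T(t_S)\ne0$ by \eqref{triple}.
Thus \eqref{recF} determines $F_{[n]}$ from the $F_S$ with $S\ne[n]$. Let $U_S$
be the right side of \eqref{BO} in the variables $(t_k)_{k\in S}$, with
$U_\emptyset=1$. By induction on $n$, it is enough to show that the $U_S$ also
satisfy \eqref{recF}.

Put $x_m=t_1\cdots t_m$ and
$$
M_m=\left(\frac{\T^{(j-i+1)}(x_{m-j})}{(j-i+1)!}\right)_{i,j=1}^m\,,\qquad
v_m=\frac{\det M_m}{\T(x_1)\cdots\T(x_m)}\,,\qquad v_0=1\,.
$$
Then $v_m$ depends only on $t_1,\dots,t_m$, and its sum over all orderings of
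these variables is $U_{[m]}$.

Deleting the first row and the $r$-th column of $M_n$ leaves a block upper
triangular matrix with two diagonal blocks. The first is upper triangular with
the $r-1$ diagonal entries $\T(x_{n-1}),\dots,\T(x_{n-r+1})$, and the second is
$M_{n-r}$. Expand $\det M_n$ along the first row and divide by
$\T(x_1)\cdots\T(x_{n-1})$. The result is
$$
\sum_{r=0}^n\frac{(-1)^r}{r!}\,\T^{(r)}(x_{n-r})\,v_{n-r}=0\,.
$$
Now sum over all orderings of $t_1,\dots,t_n$. In the $r$-th term, group the
orderings by the set $S$ of indices in the first $n-r$ places. The orderings of
$S$ turn $v_{n-r}$ into $U_S$, and the $r!$ orderings of its complement cancel the
factor $1/r!$. We obtain
$$
\sum_{S\subset[n]}(-1)^{n-|S|}\,\T^{(n-|S|)}(t_S)\,U_S=0\,,
$$
and Theorem \ref{main} is proved. \qed

\section{Quasimodularity of $V$ and $\Omega$}\label{sec:quasi}

We now deduce Theorem \ref{quasi} from \eqref{recF}. Say that a power series in
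$u_1,\dots,u_n$ has \emph{weight} $w$ if, for every $d$, its coefficients of total
degree $d$ lie in $QM_{d+w}$. Weights add under multiplication and are preserved
by linear substitutions with constant coefficients. Each $u_k$ has weight $-1$.

\begin{lem}\label{weight}
The function $\Phi_S=F_S\prod_{k\in S}u_k$ is holomorphic near $u=0$, and its
Taylor series has weight $0$.
\end{lem}

\begin{proof}[Proof of lemma]
The function
$$
uW_\la(e^u)=\frac{u}{2\sinh(u/2)}
+u\sum_{i\le\ell(\la)}\big(e^{(\la_i-i+1/2)u}-e^{(1/2-i)u}\big)
$$
is holomorphic and $O\big((1+|\la|)e^{\varepsilon|\la|}\big)$ for
$|u|<\varepsilon<1$. So the series for $\Phi_S$ converges uniformly near $u=0$.

Taking the logarithm of \eqref{triple} gives
\begin{equation}\label{eis}
\T(e^u)=u\exp\Big(-2\sum_{k=2,4,\dots}G_k\frac{u^k}{k!}\Big)\,.
\end{equation}
Therefore $\T^{(r)}(e^u)$ has weight $r-1$, and $u/\T(e^u)$ has weight $0$.

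We may take $S=[n]$ with $n\ge1$ and assume the lemma for proper subsets. Put
$s=u_1+\dots+u_n$. By \eqref{recF},
$$
s\,\Phi_{[n]}=-\frac{s}{\T(e^s)}\sum_{J\subsetneq[n]}
\T^{(n-|J|)}(t_J)\,\Phi_J\prod_{k\notin J}(-u_k)\,.
$$
Every term on the right has weight $-1$. In the coordinates $s,u_2,\dots,u_n$,
division by $s$ lowers the degree of each monomial by one and keeps its
coefficient. Hence $\Phi_{[n]}$ has weight $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
The terms in the expansion of \eqref{Omega} are indexed by the sets
$X\subset\Z+\frac12$ that differ from the set of negative half-integers in finitely
many elements. Since $\xi(0)=0$, for every $r\ge0$ the exponent of $q_r$ in the
term indexed by $X$ is
\begin{equation}\label{expo}
-\xi(-r)+\sum_{x\in X,\ x>0}x^r-\sum_{x\notin X,\ x<0}x^r\,.
\end{equation}
Listing $X$ in decreasing order, we can write it uniquely as
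$\{\la_i-i+\frac12+c\}_{i\ge1}$, with $\la$ a partition and $c\in\Z$. The classical
evaluation $\xi(-r)=-B_{r+1}(\frac12)/(r+1)$ by Bernoulli polynomials gives
$$
W_\emptyset(e^u)=\frac{e^{u/2}}{e^u-1}
=\frac1u-\sum_{r\ge0}\xi(-r)\frac{u^r}{r!}\,.
$$
So \eqref{expo} is the coefficient of $u^r/r!$ in
$\sum_{x\in X}e^{xu}=e^{cu}W_\la(e^u)$. For $r=0$ it equals $c$, and for $r=1$ it
equals $|\la|+c^2/2-1/24$.

It follows that the derivative of $\Omega$ in the theorem is
$(2\pi i)^n\,r_1!\cdots r_n!$ times the coefficient of
$u_1^{r_1+1}\cdots u_n^{r_n+1}$ in
$$
\eta^{-1}\,\Phi_{[n]}\sum_{c\in\Z}q^{c^2/2}e^{cs}
=\eta^{-1}\,\Phi_{[n]}\sum_{j\ge0}\frac{s^{2j}}{(2j)!}
\Big(2q\frac d{dq}\Big)^j\vartheta\,,
$$
where again $s=u_1+\dots+u_n$. For $V$ we keep only the term $c=0$, which is
$\eta^{-1}\Phi_{[n]}$. The monomial has degree $w$, so both assertions follow from
Lemma \ref{weight}.
\end{proof}

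\end{document}
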